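\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\A{{\cal A}}
\def\G{{\cal G}}
\def\vol{\operatorname{vol}}
\def\ind{\operatorname{ind}}
\def\tr{\operatorname{tr}}

\title{On the least volume of a Lagrangian submanifold in ${\mathbb C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

We prove an isoperimetric inequality for Lagrangian submanifolds of $\C^n$ whose constant is asymptotically optimal as $n\to\infty$. The submanifold which shows the optimality is the simplest of the Hamiltonian-minimal ($H$-minimal) embeddings in Mironov's paper [1].

A Lagrangian submanifold is $H$-minimal if it is a critical point of the volume under Hamiltonian deformations. Oh [2] introduced this notion in order to find the least volume in a Hamiltonian isotopy class. In $\C^n$ every compact set is displaceable, so Floer homology vanishes and the usual intersection estimates of the volume do not apply.

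Throughout, $n\ge2$, $z=x+iy\in\C^n$, $\alpha=y\cdot dx$ and $\omega=-d\alpha$. By $L$ we denote a closed connected embedded Lagrangian submanifold. It is \emph{rational} if the symplectic areas of discs with boundary on $L$ form a group $A\Z$ with $A=A(L)>0$. It is \emph{monotone} if the area of every such disc is $\kappa$ times its Maslov index, for a constant $\kappa>0$. Monotone submanifolds are rational. Hamiltonian isotopies preserve $A$ and $\kappa$.

Applied to a round sphere, Mironov's construction gives the \emph{Lie sphere}
$$
\Lambda_R=\{Re^{i\theta}u:\ \theta\in\R,\ u\in S^{n-1}\subset\R^n\}
$$
(see [1, Example 2]). It is monotone and $H$-minimal, $A=\pi R^2/2$, and its volume is
$$
V_n(A)=\pi\,\vol(S^{n-1})\,(2A/\pi)^{n/2}.
$$

\begin{theorem}
Let $L\subset\C^n$ be rational, and let its universal cover be spin. Then
\begin{equation}\label{main}
\vol(L)\ \ge\ \left(\frac{4eA}{n+2}\right)^{n/2}\ >\ \frac{V_n(A)}{e\sqrt{\pi n}}.
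\end{equation}
\end{theorem}

Thus the best constant in the inequality $A\le C_n\vol(L)^{2/n}$ for these submanifolds is
$$
C_n=\frac{n}{4e}+O(\log n).
$$
Up to a factor less than $5\sqrt n$, the Lie sphere has the least volume among all of them with a given $A$, and in particular in its Hamiltonian isotopy class. The spin condition holds for $n\le3$, for aspherical manifolds, and for all the embeddings in $\C^n$ constructed in [1].

For tori the method gives much more.

\begin{theorem}
Every monotone Lagrangian torus $L\subset\C^n$ satisfies
$$
\vol(L)\ge(4e\kappa)^{n/2}.
$$
\end{theorem}

For $H$-minimal submanifolds we obtain the exact inequality.

\begin{theorem}
Let $L\subset\C^n$ be monotone and $H$-minimal. Then $\vol(L)\ge V_n(A)$. For $n\ge3$ equality holds only if $L$ is obtained from a Lie sphere by a unitary map and a translation.
\end{theorem}

Hence for $n\ge3$ the only possible smooth volume minimizers in the class of $\Lambda_R$ are the Lie spheres. We do not prove that a smooth minimizer exists, and we do not remove the factor $e\sqrt{\pi n}$ from (\ref{main}). Theorem 2 also stops short of Oh's conjecture for the Clifford torus; see Example 2.

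Viterbo [3] bounded the displacement energy of $L$ by a dimensional constant times $\vol(L)^{2/n}$. By Chekanov's theorem [4] this bounds $A$ as well. To our knowledge the asymptotic value of the best constant was not known. (Theorem 1 concerns $A$ and not the displacement energy.) Viterbo also found product tori with $n\ge3$ which do not minimize volume, and Iriyeh and Ono [5] showed that this is the typical case. Goldstein [6] estimated the volume of Hamiltonian images of the Clifford torus in $\C P^n$, where Floer homology does not vanish. Luo, Ma and Yin [7] have proposed a proof of Oh's conjecture in $\C P^2$. The area of $H$-minimal tori in $\C^2$ was estimated by Anciaux [8].

The method is as follows. If the volume of $L$ is small, a neighbourhood of $L$ disappears in a short time under a barrier for the level set mean curvature flow of Ambrosio and Soner [9]. We build the barrier from Huisken's kernel [10]. Along the barrier the action of a periodic Hamiltonian orbit changes at a rate controlled by its Morse index. We therefore need a minimax value with a large action and a small index. We find it among the orbits of a large prime period $p$, using Chaperon's discrete action [11] and its $\Z_p$-symmetry. This symmetry was used for contact non-squeezing by Chiu [12] and by Fraser, Sandon and Zhang [13]. The proof of Theorem 3 is independent of this. It uses an idea of Lee and Yeon [14], who applied an isoperimetric inequality to the level curves of the Lagrangian angle in $\C^2$.

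In Theorems 1 and 2 the embeddedness of $L$ is used through the next lemma. A function $f(x,\eta)$ on $\R^n\times\R^N$, for which zero is a regular value of $\partial_\eta f$, generates the Legendrian submanifold
$$
\{(x+i\partial_xf,\ f):\ \partial_\eta f=0\}\subset\C^n\times\R .
$$
We call $f$ \emph{tame} if $f-\eta_1$ vanishes for large $|\eta|$, does not depend on $x$ for large $|x|$, and the set $\{\partial_\eta f=0\}$ is compact. In families these conditions are to hold uniformly.

\begin{lemma}
Let $L$ be as in Theorem 1, let $U$ be a neighbourhood of $L$, and let $0<c<A$. There is a smooth family of tame generating functions $f_b$, $b\in I=[b_0,b_1]$, with the following properties. Their Legendrian submanifolds project into $U$. For the function
$$
w(x,b,\eta,\eta')=f_b(x,\eta)-f_b(x,\eta')
$$
the set $\{w<-c\}$ contains an $(N-1)$-cycle on which the map $\eta-\eta'$ to $\R^N\setminus0$ has non-zero degree.
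\end{lemma}

Section 2 contains the proof of Lemma 1, and Section 3 the construction of the minimax values. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6.

\section{Proof of Lemma 1}

We use three known results. Sheaves are complexes of sheaves of $\Q$-vector spaces, with no finiteness or boundedness condition. A point $(x+iy,t)$ of $\C^n\times\R$ is identified with the codirection $dt-y\cdot dx$ at $(x,t)\in\R^n\times\R$.

\medskip
(A) {\sl A Legendrian isotopy which starts at the standard unknotted sphere is generated by a smooth path of tame functions.}
\medskip

This is Chekanov's theorem [15], in the version for functions linear at infinity [16]. We may take $N\ge2$.

The form $\alpha|_L$ has a primitive with values in $\R/A\Z$. Its graph is a closed Legendrian submanifold of $\C^n\times\R/A\Z$. Let $\widehat L$ be the preimage of this graph in $\C^n\times\R$.

\medskip
(B) {\sl For small $\epsilon>0$ there is a sheaf $\G$ on $\R^n\times\R$ whose microsupport at infinity lies in the union of $\widehat L$ and its vertical translate by $\epsilon$, and whose microlocal stalks along $\widehat L$ are non-zero.}
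\medskip

Indeed, microlocal sheaves along a smooth Legendrian submanifold are local systems of complexes, twisted by the Maslov class and the second Stiefel--Whitney class [17, Part 10], [18]. By our assumption the twisting is trivial on the universal cover of $L$. The direct image of a rank one object from this cover is a non-zero global object. By the doubling theorem ([17, Part 11]; see [19], [20] for general coefficients), every global object along a compact Legendrian submanifold comes from a sheaf microsupported on this submanifold and its small Reeb translate. We apply this on $\R^n\times\R/A\Z$ and pull back.

For a tame $f$ which generates an embedded Legendrian submanifold $\cal S$, put
$$
{\cal M}(a)=H^*_{\{f(x,\eta)\le t+a\}}(\R^n\times\R^N\times\R;\ \pi^{-1}\G),
$$
where $\pi$ forgets $\eta$. Call $a$ singular if $(z,t-a)$ lies in the microsupport of $\G$ for some $(z,t)\in\cal S$.

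\medskip
(C) {\sl On an interval without singular values the natural maps ${\cal M}(a)\to{\cal M}(a')$ are isomorphisms. Suppose a singular value comes from one point, at which the two Lagrangian projections are transverse. Then the cone of the map across this value is, up to a shift, the microlocal stalk of $\G$.}
\medskip

This is the microlocal Morse lemma [21, \S\S5.4, 7.5]. Non-compactness is harmless here. Up to a shift, ${\cal M}(a)$ is ${\rm Hom}^*(R\pi_!\Q_{\{f\le t+a\}},\G)$, and the first sheaf has compact support because $f$ is tame.

\medskip
{\sc Proof of Lemma 1.} \emph{Step 1. A family of spheres.} Choose a metric on $L$. Identify a neighbourhood of $L$ in $U$ with $\{|\xi|\le b_1\}\subset T^*L$ so that $\alpha-\xi\,dq$ is closed. The periods of this form lie in $A\Z$. Let $g^t$ be the geodesic flow, let $q_0\in L$, and let
$$
S^n=\{(\xi,s)\in T^*_{q_0}L\times\R:\ |\xi|^2+s^2=1\}.
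$$
For a smooth odd function $\sigma$ with $\sigma'>0$ and for $0<b\le b_1$ put
$$
\iota_b(\xi,s)=b\cdot g^{\sigma(s)}(\xi),
$$
where $b$ multiplies the covector. This map is an immersion, because the geodesic vector field is not vertical for $\xi\ne0$. It meets $L$ only at the poles $s=\pm1$, and does so transversally. By the Gauss lemma
$$
\iota_b^*(\xi\,dq)=b\,d\psi,\qquad \psi(s)=(1-s^2)\sigma(s)+\int_0^st\sigma(t)\,dt .
$$
The function $\psi$ is odd, and is positive on $(0,1]$.

Take $\sigma=Cs(1-s^2+\delta)^{-1/2}$. As $\delta\to0$, the function $\psi$ tends uniformly to the increasing function $C\int_0^s\sqrt{1-t^2}\,dt$. So we can fix $C$ and $\delta$ such that $v_0=2\psi(1)$ and $v_1=2\max\psi$ satisfy
$$
c<b_1v_0\le b_1v_1<A.
$$

A double point of $\iota_b$ is a pair $(\xi,s)$, $(\xi',-s)$ with $s>0$. These pairs do not depend on $b$. The values of a primitive of $\iota_b^*\alpha$ at the two points differ by
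\begin{equation}\label{chord}
bv+kA,\qquad v=2\psi(s)\in(0,v_1],\quad k\in\Z,
\end{equation}
with $k$ independent of $b$. This number is not zero, so the Legendrian lifts ${\cal S}_b$ are embedded.

They stay embedded when $b$ and $C$ are decreased. Let both tend to zero at the same rate, and rescale $\C^n$ at $q_0$. In the limit we obtain a linear symplectic image of the immersion $(\sigma(s)\xi,\xi)$. Now deform $\sigma$ linearly to $s$ and use the connectedness of the symplectic group. We reach the sphere $x=\xi$, $y=-s\xi$, $t=s^3/3$, which is the standard unknot.

Fix $\epsilon<A/2$ as in (B), and then $b_0\in(0,b_1)$ with
$$
b_0v_0<\epsilon/2,\qquad A-b_0v_1>b_1v_0.
$$
By (A), the spheres ${\cal S}_b$, $b\in[b_0,b_1]$, are generated by a tame family $f_b$. Let $\gamma\in H^{N-1}(\{w<0\};\Q)$ be the pull-back of the generator of $H^{N-1}(\R^N\setminus0)$ by $\eta-\eta'$. Put
$$
c(r)=\sup\{c'>0:\ \gamma\ne0\ \hbox{on}\ \{w<-c',\ b\le r\}\},
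$$
with $\sup\emptyset=0$. Since $w-(\eta_1-\eta_1')$ and $\partial_bw$ are bounded, $c(r)$ is finite and continuous. It is non-decreasing. It suffices to prove that $c(b_1)\ge b_1v_0$.

\emph{Step 2. We have $c(b_0)\ge b_0v_0$.} In this step $b=b_0$ and $f=f_{b_0}$. Suppose that $\gamma=0$ on $\{w<-c'\}$. Then the Thom class of the diagonal $\{\eta=\eta'\}$ vanishes in the cohomology with supports in $Z=\{w\ge-c'\}$.

Write $\eta=(\eta_1,\eta_\perp)$, and let $O=\{|\eta_\perp-\eta'_\perp|>\rho\}$ with $\rho$ large. Let $\chi(\eta_\perp)\ge0$ vanish near the projection of the support of $f-\eta_1$, and equal 1 for $|\eta_\perp|\ge\rho/2$. The flow of
$$
-\chi(\eta_\perp)\partial_{\eta_1}+\chi(\eta'_\perp)\partial_{\eta'_1}
$$
preserves $O$ and decreases $w$ on it with speed at least 1. Hence $H^*(O,O\setminus Z)=0$, and the Thom class already vanishes with supports in $Z\setminus O$.

Any class of degree $N$ with supports in $Z\setminus O$ defines a map ${\cal M}(a)\to{\cal M}(a+c')$: multiply by the class and integrate over $\eta$. Indeed, the product is supported where
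$$
f(x,\eta')-c'\le f(x,\eta)\le t+a,\qquad|\eta_\perp-\eta'_\perp|\le\rho,
$$
and this set is proper over $(x,\eta',t)$. The Thom class of the diagonal defines the natural map. So the natural map ${\cal M}(a)\to{\cal M}(a+c')$ is zero for all $a$.

On the other hand, singular values come only from the two poles. Up to a common shift they lie in
$$
\{0,\ b_0v_0,\ \epsilon,\ \epsilon+b_0v_0\}+A\Z,
$$
so they are at least $b_0v_0$ apart. By (B) and (C), the map across one of them is not an isomorphism. Thus on some open interval of length $b_0v_0$ the groups ${\cal M}(a)$ are non-zero and the natural maps are isomorphisms. It follows that $c'\ge b_0v_0$.

\emph{Step 3.} Let $r>b_0$. The gradient of $w$ is bounded away from zero outside a compact set. By the deformation lemma on the manifold with boundary $\{b_0\le b\le r\}$, the level $w=-c(r)$ contains a point from which $w$ does not decrease to first order in any admissible direction. This point is critical in $(x,\eta,\eta')$, so it corresponds to a double point of $\iota_b$.

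The double point persists for all $b$, so (\ref{chord}) gives $\partial_bw=\pm v\ne0$ there. Hence either $b=r$ and $\partial_bw=-v$, or $b=b_0$ and $\partial_bw=v$. Therefore
$$
c(r)\in(r\Psi+A\Z)\cup(-b_0\Psi+A\Z),
$$
where $\Psi$ is the set of the numbers $v$ in (\ref{chord}). By Sard's theorem $\Psi$ has measure zero.

Suppose that $c(b_1)<b_1v_0$. Then $0<c(r)<A-b_0v_1$ for all $r$, which leaves only $c(r)/r\in\Psi$. The continuous function $c(r)/r$ is then constant, and by Step 2 it is at least $v_0$. This is a contradiction. $\Box$

\medskip
The use of a whole interval of parameters in Step 3 is modelled on the work of Asano and Ike [22].

\section{The discrete action}

Let $F$ be a smooth function on $\C^n$, periodic with respect to a lattice, with $0\le F\le h$. Let $M$ be a large integer, $p$ an odd prime, and $J=pM$. On cyclic sequences $z=(z_k)_{k\in\Z/J}$, $z_k=x_k+iy_k$, consider
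$$
Q(z)=\sum_ky_k\cdot(x_{k+1}-x_k),\qquad \A_F(z)=Q(z)-\frac1M\sum_kF(z_k).
$$
The kernel of $Q$ consists of the constant sequences. Its negative and positive spectral subspaces $E_-$ and $E_+$ both have dimension $d=n(J-1)$. We write $z_-$ for the component of $z$ in $E_-$.

By periodicity $\A_F$ is a function on $E=T^{2n}\times E_-\times E_+$. Its gradient is bounded away from zero outside a compact set. The group $G=\Z_p$ acts by the shifts $k\mapsto k+M$ and preserves $\A_F$.

From now on cohomology has coefficients in $\Z_p$. For odd $D$ and a $G$-space $X$ put $X_D=(X\times S^D)/G$, where $G$ acts on the sphere by multiplication by roots of unity. Let $\tau\in H^d(E_D,\{z_-\ne0\}_D)$ be the Thom class, and let $E^{\rm low}=\{Q\le-ph-1\}$. Define
$$
m_D(F)=\inf\{a>-ph-1:\ \tau\ne0\ \hbox{in}\ H^d(\{\A_F\le a\}_D,\,E^{\rm low}_D)\}.
$$
We have $-ph\le m_D(F)\le0$ and $m_D(0)=0$. The value $m_D(F)$ is non-increasing in $F$, and is Lipschitz in the uniform norm.

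\begin{lemma}
Let $L$, $U$, $c$ be as in Lemma 1. There is a number $h_0$ with the following property. Let $h\ge h_0$, $F=h$ on $U$, and $M\ge2\max\|D^2F\|$. Then for all sufficiently large primes $p$
$$
m_D(F)\le-pc,\qquad\hbox{where}\quad D=(n+2)(p-1)+1.
$$
\end{lemma}

{\sc Proof.} We may assume $U$ open. Take $f_b$, $w$ and the cycle from Lemma 1. Let $C_0\subset\R^n\times I\times\R^{2N}$ be a compact convex set which contains the cycle. Put $h_0=c+\max_{C_0}|w|$.

\emph{Step 1. One block.} Let $Y$ be the space of the variables $x_0,\dots,x_M$, $y_0,\dots,y_{M-1}$, $b$, $\eta$, $\eta'$. For $0\le s\le1$ put
$$
W_s=f_b(x_0,\eta)-f_b(x_M,\eta')+\sum_{k=0}^{M-1}\Big(y_k\cdot(x_{k+1}-x_k)+\frac sM\big(h-F(z_k)\big)\Big).
$$
Regard $(z_0,\dots,z_{M-1})$ as a cyclic sequence of length $M$, and let $z_-$ be its negative component. Consider the linear map
$$
\ell_0=(\eta'-\eta,\ x_M-x_0,\ z_-):\ Y\to\R^m,\qquad m=N+nM.
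$$
On its zero set $W_0\ge0$.

Write $f_b(x_M,\eta')-f_b(x_0,\eta')=\bar y\cdot(x_M-x_0)$, where $\bar y$ is the mean of $\partial_xf_b$ over the segment. In the coordinates $v_k=x_{k+1}-x_k$, $y_k'=y_k-\bar y$ we have
$$
W_0=w(x_0,b,\eta,\eta')+\sum y_k'\cdot v_k .
$$
The last two components of $\ell_0$ form a linear map of $(v,y')$ to $\R^{nM}$, and $\sum y'_k\cdot v_k\ge0$ on its kernel. So this map is an isomorphism on the negative subspace $\{y'=-v\}$.

Let $B$ be a large ball in this subspace, and let $C=C_0\times B$. The set $C$ is compact and contractible, and $W_0\le h_0-c$ on it. The cycle of Lemma 1 bounds a chain in $C_0$. The boundary of the product of this chain with $B$ lies in $C'=C\cap\{W_0<-c\}$, and $\ell_0$ has non-zero degree on it. By Thom's theorem, a multiple of this boundary is represented by a closed oriented manifold. So there are a closed connected oriented manifold $\Sigma^{m-1}$ and a map $\Sigma\to C'$ on which $\ell_0$ has a degree $d_0\ne0$. Let $p>|d_0|$.

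\emph{Step 2. Passing from $W_0$ to $W_1$.} Let $\nabla$ be the gradient in all variables except $b$. Put $y_{-1}=\partial_xf_b(x_0,\eta)$. Among the components of $\nabla W_s$ are
$$
\partial_\eta f_b(x_0,\eta),\qquad y_{k-1}-y_k-\frac sMF_x(z_k),\qquad x_{k+1}-x_k-\frac sMF_y(z_k).
$$
Suppose they are small. By tameness, $x_0+iy_{-1}$ is close to a point $z_*$ of a fixed compact subset of $U$. Since $|\nabla F(z)|\le\frac M2|z-z_*|$, induction on $k$ shows that all $z_k$ are close to $z_*$. Then $\partial_sW_s=0$.

So $|\nabla W_s|$ is bounded away from zero on the support of $\partial_sW_s$. The vector field $-\partial_sW_s\,\nabla W_s/|\nabla W_s|^2$ is therefore smooth and bounded. Its flow $\Phi_s$ satisfies $W_s\circ\Phi_s=W_0$. As $W_0\le W_s$, the sets $\Phi_s(C')$ stay in $\{W_0<0\}$. Hence $\ell_0\circ\Phi_1$ also has degree $d_0$ on $\Sigma$.

\emph{Step 3. A cycle of $p$ blocks.} Let $G$ permute the factors of $Y^p$ cyclically. Define the equivariant linear map
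$$
\mu=\big(\eta'^{\,j}-\eta^{j+1},\ x_M^j-x_0^{j+1},\ b^j-b^{j+1}\big)_{j\in\Z/p}.
$$
The last components have sum zero, so its target has dimension $p(N+n)+p-1$. The sequences $(z^j_0,\dots,z^j_{M-1})$, written one after another, form a cyclic sequence $z$ of length $J$. Where $\mu=0$ the terms with $f_b$ cancel, and
\begin{equation}\label{tel}
\sum_jW_0^j=Q(z),\qquad\sum_jW_1^j=\A_F(z)+ph .
\end{equation}

Let $\ell=(\mu,z_-)$, with values in the representation $V$. The fixed subspace $V^G$ has dimension $m$, and on the diagonal of $Y^p$ the map $\ell$ is $\ell_0$. The complement $V'$ of $V^G$ has dimension $(p-1)(m+n+1)$.

We regard $\mu$, $z$ and $\ell$ as maps on $X=C^p$, by composing them with $\Phi_1$ in each factor. Let $X'=(C')^p$. By (\ref{tel}) and the choice of $h_0$,
\begin{equation}\label{lev}
\A_F(z)\le-pc\ \hbox{ on }X\cap\{\mu=0\},\qquad Q(z)\le-pc\ \hbox{ on }\overline{X'}\cap\{\mu=0\}.
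\end{equation}
In particular, $\ell\ne0$ on $X'$.

Let $\Gamma\in H_G^{\dim V-1}(V\setminus0)$ be the class dual to a ray in $V^G$. Its coboundary is, up to sign, the Thom class $\tau_V$. Let $u\in H^2(BG)$ be a generator. The Euler class of a representation of dimension $2k$ without fixed vectors is a non-zero multiple of $u^k$. We claim that
\begin{equation}\label{int}
\int_{\Sigma^p}\ell^*\Gamma\quad\hbox{is a non-zero multiple of}\quad u^{(n+2)(p-1)/2}.
\end{equation}

The fixed set of $\Sigma^p$ is the diagonal $\Sigma$. Let $[{\rm pt}]$ be its top cohomology class. The restriction of $\ell^*\Gamma$ to it is $\pm d_0\,e(V')[{\rm pt}]$. The class dual to one fixed point of $\Sigma^p$ restricts to $e(\nu)[{\rm pt}]$, where the normal representation $\nu$ has dimension $(p-1)(m-1)$. Multiply this second class by $\pm d_0\,e(V')/e(\nu)$ and subtract it from $\ell^*\Gamma$. The difference vanishes on the fixed set. By the localization theorem [23] it is annihilated by a power of $u$, so its integral is zero. This proves (\ref{int}).

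\emph{Step 4.} Suppose that $m_D(F)>-pc$. Take $a$ strictly between these numbers; then $a<0$. The inclusion $E^{\rm low}\subset\{Q<a\}$ is an equivariant homotopy equivalence. So $\tau$ vanishes on the pair $(\{\A_F<a\}_D,\{Q<a\}_D)$.

By (\ref{lev}) there is an invariant open neighbourhood $O$ of $\{\mu=0\}$ in $X$ such that $z$ maps $(O,O\cap X')$ into $(\{\A_F<a\},\{Q<a\})$. The class $\ell^*\tau_V$ is the product of $z^*\tau$ with a class supported on $\{\mu=0\}$. By excision, $\ell^*\tau_V=0$ in $H^*(X_D,X'_D)$.

Hence $\ell^*\Gamma$ extends from $X'_D$ to $X_D$. But $X_D$ is homotopy equivalent to $S^D/G$, and $\dim V-1>D$. So $\ell^*\Gamma=0$ on $X'_D$, and thus on $(\Sigma^p)_D$. Integrating along the fibre and using (\ref{int}), we get $u^{(D-1)/2}=0$ in $H^*(S^D/G)$, which is false. $\Box$

\section{Rational submanifolds (Theorem 1)}

The critical points of $\A_F$ are the solutions of
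\begin{equation}\label{euler}
x_{k+1}-x_k=\frac1MF_y(z_k),\qquad y_k-y_{k-1}=-\frac1MF_x(z_k).
\end{equation}
For large $M$ these equations define a symplectic map $(x_k,y_{k-1})\mapsto(x_{k+1},y_k)$. It is Euler's scheme with step $1/M$ for the flow $\dot z=-i\nabla F$. As $M\to\infty$, the scheme and its linearization converge to the flow and its linearization, uniformly on bounded time intervals.

The angle of a Lagrangian plane $P$ is the argument, modulo $\pi$, of the complex determinant of a basis of $P$. Under the linearized flow its derivative is $-\tr_PD^2F$, where $\tr_P$ is the trace of the restriction of a quadratic form to $P$.

Let $R_0,\dots,R_{J-1}$ be symmetric $2n\times2n$ matrices such that all $\|R_k\|/M$ are smaller than a suitable constant depending on $n$. Consider (\ref{euler}) with $F$ replaced by $\frac12\langle R_kz,z\rangle$ at the $k$-th step. Each step changes the angle of a plane by a small amount. Let $\beta(P)$ be the sum of these changes for the initial plane $P$. Let $X$ be the Hessian of
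$$
\sum_{k=0}^{J-1}\Big(y_k\cdot(x_{k+1}-x_k)-\frac1{2M}\langle R_kz_k,z_k\rangle\Big),
$$
where $x_0$ and $x_J$ are independent variables. The next lemma is a rough form of the known relation between the Morse and Maslov indices; compare [24].

\begin{lemma}
The nullity of $X$ is at most $n$, and for every $P$
$$
|\beta(P)-\pi(nJ-\ind X)|\le6\pi n .
$$
\end{lemma}

{\sc Proof.} By continuity we may assume that $P=\{y=Sx\}$. Add $\frac12\langle Sx_0,x_0\rangle$ to the form, and call the new Hessian $X'$. The indices of $X$ and $X'$ differ by at most $n$.

The vectors annihilated by all rows of $X'$ except those of $x_J$ are the solutions of the scheme which start in $P$. They form an $n$-dimensional space. So $X'$ has nullity at most $n$, and the case $S=0$ gives the first assertion.

Let $\Pi$ be the projection onto $x_J$. Complete a basis of this space to a real basis of the whole space. In it $X'+i\epsilon\Pi$ is block triangular. Its determinant is a non-zero real multiple of $\det(y+i\epsilon x)$, where the columns of $x+iy$ are a basis of the final plane. For $\epsilon>0$ this is not zero.

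The eigenvalues of $X'+i\epsilon\Pi$ lie in the closed upper half-plane. Let $\Theta_\epsilon$ be the sum of their arguments, taken in $[0,\pi]$. The determinant is a polynomial in $\epsilon$ of degree at most $n$, so $\Theta_\epsilon$ varies by at most $\pi n$ on $(0,1]$. Letting $\epsilon\to0$, we obtain $|\Theta_1-\pi\ind X'|\le2\pi n$. Hence $|\Theta_1-\pi\ind X|\le3\pi n$.

By the formula for the determinant, $\Theta_1+\beta(P)$ is constant modulo $\pi$ as a function of the matrices $R_k$. It is continuous, so it is constant. When all $R_k=0$ we have $\beta(P)=0$ and $\ind X=nJ$. The estimate follows. $\Box$

\medskip
In particular, for any two initial planes
\begin{equation}\label{two}
|\beta(P)-\beta(P')|\le12\pi n .
\end{equation}
At a critical point $z$ of $\A_F$ take $R_k=D^2F(z_k)$. The Hessian of $\A_F$ is the restriction of $X$ to $\{x_J=x_0\}$. Let $\ind z$ be its index, and $\ind^+z$ the sum of its index and nullity. Lemma 3 gives
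\begin{equation}\label{index}
\pi(d-\ind z-6n)\le\beta(P)\le\pi(d-\ind^+z+8n).
\end{equation}

We call a smooth family of periodic functions $F_t$, $0\le t\le T$, with values in $[0,h]$ a \emph{barrier} if $F_T=0$ and
\begin{equation}\label{bar}
\partial_tF_t\ge\tr_PD^2F_t
\end{equation}
at every point, for every Lagrangian plane $P\subset\ker dF_t$.

\begin{lemma}
Let $F_t$ be a barrier, and let $\varepsilon>0$. For all sufficiently large $M$ and $p$ and all odd $D$,
$$
m_D(F_0)\ge-T(\pi D+\varepsilon p).
$$
\end{lemma}

{\sc Proof.} Write $\A_t=\A_{F_t}$. We first show that at each critical point $z$ of $\A_t$
\begin{equation}\label{speed}
\partial_t\A_t(z)\le\pi(d-\ind^+z)+\varepsilon p .
\end{equation}

The flow of the autonomous Hamiltonian $F_t$ preserves $\ker dF_t$, and this kernel contains a Lagrangian plane at every point. By (\ref{bar}), the angle of such a plane grows along a trajectory by at least the integral of $-\partial_tF_t$.

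Fix a large integer $K$. Cut the sequence $z$ into at most $p/K+1$ pieces, each of at most $KM$ steps. At the start of each piece choose a plane in $\ker dF_t$. If $M$ is large, the convergence of the scheme shows that the angle of this plane grows along the piece by at least
$$
-\frac1M\sum\partial_tF_t(z_k)-1,
$$
where the sum is over the piece. This holds uniformly in $t$ and $z$. By (\ref{two}) we may replace these planes by the images of one plane $P$, with an error of at most $12\pi n$ on each piece. Thus
$$
\partial_t\A_t(z)\le\beta(P)+(p/K+1)(12\pi n+1).
$$
For large $K$ and $p$, this and (\ref{index}) give (\ref{speed}).

Now consider $\A_t$ on the manifold $E_D$. By Sard's theorem there are arbitrarily $C^2$-small functions $g$, with support in a fixed compact set, such that $\A_t+g$ is a Morse function for almost all $t$. Define its minimax value $m^g(t)$ by means of $\tau$ as before. This is a Lipschitz function of $t$.

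Whenever $\A_t+g$ is Morse, $m^g(t)$ is its value at a critical point of index $d$, since $\tau$ has degree $d$. There are finitely many such points, and they move smoothly with $t$. So for almost all $t$ the derivative of $m^g$ equals $\partial_t\A_t$ at one of them.

As $g\to0$, these points accumulate only at critical points of the functions $\A_t$ on $E_D$ whose index plus nullity is at least $d$. The corresponding points of $E$ have $\ind^+z\ge d-D$. By (\ref{speed}) and compactness, $dm^g/dt\le\pi D+\varepsilon p+o(1)$, uniformly in $t$. Integrate over $[0,T]$ and use $m_D(F_T)=0$. $\Box$

\begin{lemma}
Let $\vol(L)<(4\pi eT)^{n/2}$. There is a neighbourhood $U$ of $L$ such that for every $h>0$ some barrier of duration less than $T$ satisfies $F_0=h$ on $U$.
\end{lemma}

{\sc Proof.} Call $v(z,t)$ a supersolution if $\partial_tv\ge\tr_PD^2v$ for all $n$-planes $P$. The kernel $\rho=(4\pi t)^{-n/2}e^{-|z|^2/4t}$ is one, because
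$$
\partial_t\rho-\tr_PD^2\rho=\rho\,\frac{|z^\perp|^2}{4t^2},
$$
where $z^\perp$ is the component of $z$ orthogonal to $P$. The functions $-|z-q|^2-2nt$ are supersolutions too. For $q\in\C^n$ put
$$
v_q(z,t)=\int_L\rho(z-\zeta,t)\,e^{|\zeta-q|^2/4T-n/2}\,d\vol(\zeta)+\frac n2-1-\frac{|z-q|^2+2nt}{4T}.
$$
As $t\to0$, this supersolution tends uniformly on $L$ to $e^s-1-s\ge0$, where $s=|z-q|^2/4T-n/2$. Also
$$
v_q(q,T)=\frac{\vol(L)}{(4\pi eT)^{n/2}}-1=-3\delta,
$$
with $\delta>0$ independent of $q$.

Let $v_\infty=r^2-|z|^2-2nt$, where $L$ lies in the ball of radius $r$. By compactness there is a finite set of the functions $v_q$, including $v_\infty$, whose minimum at $t=T$ is less than $-2\delta$ everywhere. Put
$$
v=-\frac1k\log\sum e^{-kv_q},
$$
where the sum is over this set. This is a concave increasing function of supersolutions, and so is a supersolution. It does not exceed their minimum, and tends to it uniformly as $k\to\infty$. For large $k$ and small $t_0>0$ we thus have $v(\cdot,t_0)>-\delta$ on $L$, and $v(\cdot,T)<-2\delta$ everywhere.

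Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-2\delta]$ and to $1$ on $[-\delta,\infty)$. The functions
$$
F_t=h\,\chi(v(\cdot,t_0+t)),\qquad0\le t\le T-t_0,
$$
satisfy (\ref{bar}). Indeed, where $\chi'>0$ we have $P\subset\ker dv$, so the term with $\chi''$ drops out. Where $\chi'=0$ we also have $\chi''=0$. The supports of the $F_t$ lie in a fixed ball, and we extend these functions periodically with a large period. Take $U=\{v(\cdot,t_0)>-\delta\}$. $\Box$

\medskip
{\sc Proof of Theorem 1.} Let $\vol(L)<(4\pi eT)^{n/2}$, $0<c<A$ and $\varepsilon>0$. Choose, in this order, the neighbourhood $U$ of Lemma 5, a number $h\ge h_0$ as in Lemma 2, the barrier, a large $M$ and a large prime $p$. Lemmas 2 and 4 give
$$
pc\le T\big(\pi(n+2)(p-1)+\pi+\varepsilon p\big).
$$
Let $p\to\infty$, then $\varepsilon\to0$ and $c\to A$. We obtain $A\le\pi(n+2)T$. This holds for every $T>\vol(L)^{2/n}/(4\pi e)$, which proves the first inequality in (\ref{main}). The second is the computation in Example 1. $\Box$

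\medskip
Example 1. For the Lie sphere, Stirling's inequality $\Gamma(s)>\sqrt{2\pi/s}\,(s/e)^s$ gives
$$
V_n(A)\Big(\frac{4eA}{n+2}\Big)^{-n/2}=\frac{2\pi}{\Gamma(n/2)}\Big(\frac{n+2}{2e}\Big)^{n/2}<\sqrt{\pi n}\,\Big(1+\frac2n\Big)^{n/2}<e\sqrt{\pi n}.
$$
So the number $4e$ in (\ref{main}) cannot be replaced by a larger constant independent of $n$.

\section{Monotone tori (Theorem 2)}

Near a monotone torus the action of a periodic orbit is bounded in terms of its index. This allows us to improve the ratio of the minimax value to $D$.

\medskip
{\sc Proof of Theorem 2.} Let $\vol(L)<(4\pi eT)^{n/2}$. We must show that $\kappa\le\pi T$. Take $U$ from Lemma 5. Identify a smaller neighbourhood of $L$ with a disc bundle in $T^*T^n=T^n\times\R^n$, so that $\alpha-\xi\,dq$ is closed.

Let $F=h\chi(|\xi|)$, extended periodically. Here $\chi$ is non-increasing, equals 1 near $0$, and vanishes near the boundary of the disc bundle. Fix $c\in(0,A)$, and choose $h$ so large that Lemma 2 applies to $F$. Let $F_t$ be the barrier of Lemma 5 with the same $h$ and the same lattice. Then $F\le F_0$.

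The flow of $F$ preserves the Lagrangian tori $\xi={\rm const}$. Let $\vartheta$ be the angle of their tangent planes. By monotonicity the form
$$
\alpha-\xi\,dq+\frac\kappa\pi\,d\vartheta
$$
is exact. Along a trajectory $\xi\cdot\dot q=h|\xi|\chi'\le0$ and $F\ge0$. Hence on any segment of a trajectory
$$
\int(\alpha-F\,dt)\le-\frac\kappa\pi\int d\vartheta+C,
$$
where $C$ does not depend on the length of the segment.

Let $z$ be a critical point of $\A_F$. After a lattice translation, either it lies in our disc bundle, or it is a constant sequence outside the support of $F$. Cut it into pieces as in the proof of Lemma 4, and apply the last inequality, (\ref{two}) and (\ref{index}). For any $\varepsilon>0$ and all large $M$ and $p$ we obtain
\begin{equation}\label{ai}
\A_F(z)\le-\kappa(d-\ind z)+\varepsilon p .
\end{equation}

Fix $\delta\in(0,1)$ with $\kappa\delta<c$, and let $D'$ be the largest odd number not exceeding $\delta p$. Let $a$ be a regular value of $\A_F$ with
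$$
-\kappa D'+2\varepsilon p<a<-\kappa D'+3\varepsilon p .
$$
By (\ref{ai}), for large $p$ all critical points above the level $a$ have index greater than $d-D'+1$. This remains true after a small perturbation to a Morse function. So $H^j(E,\{\A_F\le a\})=0$ for $j\le d-D'+1$. Also $H^j(E,E^{\rm low})=0$ for $j<d$. Therefore
\begin{equation}\label{van}
H^j(\{\A_F\le a\},E^{\rm low})=0\qquad\hbox{for }j\le d-D'.
\end{equation}

Let $D$ be as in Lemma 2. Since $a>-pc$, the class $\tau$ is non-zero on $(\{\A_F\le a\}_D,E_D^{\rm low})$. The space $S^D/G$ is obtained from $S^{D'}/G$ by attaching cells of dimensions greater than $D'$. By (\ref{van}), the restriction to the part lying over $S^{D'}/G$ is injective in degree $d$. Thus
$$
m_{D'}(F_0)\le m_{D'}(F)\le a.
$$
Lemma 4 now gives $\kappa D'-3\varepsilon p\le T(\pi D'+\varepsilon p)$. Divide by $p$, and let $p\to\infty$ and then $\varepsilon\to0$. $\Box$

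\medskip
Example 2. The product of $n$ unit circles has $\kappa=\pi/2$ and volume $(2\pi)^n$. Oh's conjecture says that no Hamiltonian isotopy decreases this volume. By Theorem 2 every Hamiltonian image has volume at least
$$
(2\pi e)^{n/2}>(0.657\cdot2\pi)^n.
$$
The same bound holds for all exotic monotone tori with this $\kappa$. By Example 1, an inequality valid for all Lagrangian submanifolds with $A=\pi$ can give no more than $({\rm const}/n)^{n/2}$.

\section{$H$-minimal submanifolds (Theorem 3)}

Let $\omega_n$ be the volume of the unit ball in $\R^n$. We use two known results.

\medskip
{\sl The minimal Maslov number $N_L$ of a closed embedded monotone Lagrangian submanifold of $\C^n$, $n\ge2$, is at most $n$} (Oh [25]).

\medskip
{\sl An integral $(n-1)$-cycle of mass $n\omega_nr^{n-1}$ in a Euclidean space bounds an integral current of mass at most $\omega_nr^n$. If it bounds none of smaller mass, it is a round sphere} (Almgren [26]).
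\medskip

{\sc Proof of Theorem 3.} Let $V=\vol(L)$, $\Omega=dz_1\wedge\dots\wedge dz_n$, and let $\beta$ be the Lagrangian angle of $L$. It is a multivalued function with the group of periods $\pi N_L\Z$. It is harmonic because $L$ is $H$-minimal, and the mean curvature vector is $i\nabla\beta$.

Let $\Sigma_s$ be a regular level set of $\beta:L\to\R/\pi N_L\Z$, and let $\nu=\nabla\beta/|\nabla\beta|$. Since $\beta$ is harmonic, the flux
$$
\phi=\int_{\Sigma_s}|\nabla\beta|
$$
does not depend on $s$.

Put $\lambda=x\cdot dy-y\cdot dx$. On $L$ we have $\Delta|z|^2/2=n-\langle\lambda,d\beta\rangle$. By monotonicity $\lambda-(2\kappa/\pi)d\beta$ is exact, and $A=\kappa N_L$. Integrating and using the coarea formula, we find
\begin{equation}\label{poh}
nV=\int_L\langle\lambda,d\beta\rangle=\frac{2\kappa}\pi\int_L|\nabla\beta|^2=2A\phi .
\end{equation}
The first equality can also be written as
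\begin{equation}\label{mean}
V=\int_0^{\pi N_L}k(s)\,ds,\qquad k(s)=\frac1n\int_{\Sigma_s}\lambda(\nu).
\end{equation}

Along $\Sigma_s$ the form $e^{-is}\Omega$ is a volume form of $L$. Together with $\nu$ it orients $\Sigma_s$. The form $e^{-is}\iota_z\Omega$ restricts to $\Sigma_s$ as $\langle z,\nu\rangle-i\lambda(\nu)$ times the volume form. Since $d\,\iota_z\Omega=n\Omega$, the number $-k(s)$ is the integral of ${\rm Im}(e^{-is}\Omega)$ over any current bounded by $\Sigma_s$. This form has comass one. By Almgren's theorem,
$$
\vol(\Sigma_s)\ge n\,\omega_n^{1/n}|k(s)|^{1-1/n}.
$$
The Cauchy--Schwarz and Jensen inequalities and (\ref{mean}) now give
$$
V\phi\ge\phi\int_0^{\pi N_L}\!\!\int_{\Sigma_s}\frac1{|\nabla\beta|}\,ds\ge\int_0^{\pi N_L}\vol(\Sigma_s)^2ds\ge n^2\omega_n^{2/n}\,\pi N_L\Big(\frac V{\pi N_L}\Big)^{2-2/n}.
$$
Substitute $\phi$ from (\ref{poh}) and use $N_L\le n$:
$$
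V^{2/n}\ge2An\,\omega_n^{2/n}(\pi N_L)^{2/n-1}\ge\frac{2A}\pi(\pi n\omega_n)^{2/n}=V_n(A)^{2/n}.
$$

Suppose that $n\ge3$ and equality holds. Then $N_L=n$, and $k(s)=\omega_nR^n$ for almost all $s$, where $R^2=2A/\pi$. Almost every $\Sigma_s$ is a round sphere of radius $R$, on which $|\nabla\beta|=\phi/\vol(\Sigma_s)$. The critical set of $\beta$ has measure zero, so $|\nabla\beta|$ is a positive constant on all of $L$. Hence every $\Sigma_s$ is a round sphere of radius $R$. Let $q(s)$ be its centre.

The number $k(s)$ does not change under translations of $\C^n$. So the mean of $\langle i(z-q(s)),\nu\rangle$ over $\Sigma_s$ equals $R$, which forces
$$
\nu=i(z-q(s))/R.
$$
The plane of $\Sigma_s$ is spanned by $T\Sigma_s$ and $i\nu$, and is therefore Lagrangian. The gradient flow of $\beta$ moves the spheres by $dz/ds=iC(z-q(s))$, with a constant $C>0$. This motion is affine, so the centre satisfies the same equation and is fixed. Thus $L$ is swept out by multiplying a round sphere in a Lagrangian plane by $e^{i\theta}$ about its centre. It is a Lie sphere. $\Box$

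\vskip7mm
{\bf BIBLIOGRAPHY}
\vskip3mm

[1] Mironov, A. E. On new examples of Hamiltonian-minimal and minimal Lagrangian submanifolds in $\C^n$ and $\C P^n$ // arXiv:math/0309128.

[2] Oh, Y.-G. Volume minimization of Lagrangian submanifolds under Hamiltonian deformations // Math. Z. 1993. V. 212.

[3] Viterbo, C. Metric and isoperimetric problems in symplectic geometry // J. Amer. Math. Soc. 2000. V. 13.

[4] Chekanov, Yu. Lagrangian intersections, symplectic energy, and areas of holomorphic curves // Duke Math. J. 1998. V. 95.

[5] Iriyeh, H., and Ono, H. Almost all Lagrangian torus orbits in $\C P^n$ are not Hamiltonian volume minimizing // Ann. Global Anal. Geom. 2016. V. 50.

[6] Goldstein, E. Some estimates related to Oh's conjecture for the Clifford tori in $\C P^n$ // Preprint. 2003.

[7] Luo, Y., Ma, H., and Yin, J. Oh's volume minimization conjecture for the Clifford torus in $\C P^2$ // arXiv:2612.24946.

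[8] Anciaux, H. An isoperimetric inequality for Hamiltonian stationary Lagrangian tori in $\C^2$ related to Oh's conjecture // Math. Z. 2002. V. 241.

[9] Ambrosio, L., and Soner, H. M. Level set approach to mean curvature flow in arbitrary codimension // J. Differential Geometry. 1996. V. 43.

[10] Huisken, G. Asymptotic behavior for singularities of the mean curvature flow // J. Differential Geometry. 1990. V. 31.

[11] Chaperon, M. Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens // C. R. Acad. Sci. Paris. 1984. V. 298.

[12] Chiu, S.-F. Nonsqueezing property of contact balls // Duke Math. J. 2017. V. 166.

[13] Fraser, M., Sandon, S., and Zhang, B. Contact non-squeezing at large scale via generating functions // arXiv:2310.11993.

[14] Lee, J., and Yeon, E. The Lagrangian Willmore conjecture in $\C^2$ // arXiv:2611.39701.

[15] Chekanov, Yu. Critical points of quasi-functions and generating families of Legendrian manifolds // Funct. Anal. Appl. 1996. V. 30.

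[16] Sabloff, J., and Traynor, L. Obstructions to Lagrangian cobordisms between Legendrians via generating families // Algebr. Geom. Topol. 2013. V. 13.

[17] Guillermou, S. Sheaves and symplectic geometry of cotangent bundles // Ast\'erisque. 2023. V. 440.

[18] Jin, X. Microlocal sheaf categories and the $J$-homomorphism // arXiv:2004.14270.

[19] Nadler, D., and Shende, V. Sheaf quantization in Weinstein symplectic manifolds // arXiv:2007.10154.

[20] Kuo, C., and Li, W. Spherical adjunction and Serre functor from microlocalization // arXiv:2210.06643.

[21] Kashiwara, M., and Schapira, P. Sheaves on Manifolds. Springer, Berlin, 1990.

[22] Asano, T., and Ike, Y. Sheaf quantization and intersection of rational Lagrangian immersions // Ann. Inst. Fourier. 2023. V. 73.

[23] tom Dieck, T. Transformation Groups. De Gruyter, Berlin, 1987. Chapter III.

[24] Robbin, J., and Salamon, D. Phase functions and path integrals // In: Symplectic Geometry. London Math. Soc. Lecture Note Series. V. 192. 1993.

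[25] Oh, Y.-G. Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings // Internat. Math. Res. Notices. 1996. N. 7.

[26] Almgren, F. Optimal isoperimetric inequalities // Indiana Univ. Math. J. 1986. V. 35.

\end{document}
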